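\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Synchronizability and words of bounded rank]{On synchronizability in subquadratic time and words of bounded rank}
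\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be a deterministic automaton with $n$ states over a fixed alphabet. The classical algorithm deciding whether $\cA$ is synchronizing takes time $O(n^2)$, and it is an open problem whether one can do better. We break the quadratic bound for all automata given together with a word of bounded rank. When this rank is at most $k$, a randomized algorithm decides synchronizability, and in fact computes the minimal rank of $\cA$, in time $\Ot(n^{2-2/(2^{k-1}+1)})$. Within the same time, one can test a linear identity between the languages of $k$ deterministic automata. For example, time $\Ot(n^{8/5})$ suffices to decide whether three such languages partition the set of all words, although the Strong Exponential Time Hypothesis rules out any exponent below $2$ for deciding whether two of them are disjoint. The problem for arbitrary automata is not settled here.
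\end{abstract}

\maketitle

\section{Introduction}

We begin with some standard terminology from automata theory.
An \emph{automaton} $\cA=(Q,\Sigma)$ consists of a finite set $Q$ of \emph{states}, a finite \emph{alphabet} $\Sigma$, and a map $Q\times\Sigma\to Q$. This map extends to a right action $(q,u)\mapsto qu$ of the free monoid $\Sigma^*$.
The \emph{rank} of a word $u$ is $\rk(u)\coloneqq|Qu|$, and the \emph{minimal rank} of $\cA$ is
\[
\rk(\cA)\coloneqq\min_{u\in\Sigma^*}\rk(u).
\]
The automaton is \emph{synchronizing} if $\rk(\cA)=1$. A pair of states $p,q$ is \emph{compressible} if $pu=qu$ for some word $u$. We write $n=|Q|$, and the notation $\Ot(\cdot)$ hides powers of $\log n$.

\v{C}ern\'y \cite{cerny} observed that an automaton is synchronizing exactly when all its pairs of states are compressible. A backward search in the graph of pairs therefore decides synchronizability in time $O(|\Sigma|n^2)$ (cf.~\cite{eppstein}). This is still the best known bound in the worst case, and the following question appears in the recent survey of Szyku{\l}a \cite[Section~2.6]{szykula}.

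\begin{problem}
\label{p:main}
Over a fixed alphabet, can one decide whether an automaton with $n$ states is synchronizing faster than in time $O(n^2)$?
\end{problem}

For uniformly random automata, Berlinkov \cite{berlinkov} obtained a linear expected running time. In the worst case, the following result of de Oliveira Oliveira and Wehar \cite{wehar} is an obstacle.

\begin{theorem}[de Oliveira Oliveira--Wehar]
\label{t:seth}
Let $\varepsilon>0$. Suppose that one can decide in time $O(n^{2-\varepsilon})$ whether two deterministic automata with $n$ states over a binary alphabet accept a common word. Then the Strong Exponential Time Hypothesis is false.
\end{theorem}

It follows that, under this hypothesis, even the compressibility of one given pair requires essentially quadratic time (cf.~\cite[Section~2.6]{szykula}). A substantially faster test for synchronizability thus cannot proceed by determining the compressible pairs.

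In this paper, we give a positive answer to Problem~\ref{p:main} for every automaton in which a word of bounded rank is known, for instance a letter of bounded rank. Nothing is assumed about the other letters or about the underlying graph. For $k\geq1$, let
\[
\alpha_k\coloneqq\frac{2^k}{2^{k-1}+1}=2-\frac{2}{2^{k-1}+1}.
\]
Thus $\alpha_3=8/5$ and $\alpha_4=16/9$, and $\alpha_k<2$ for all $k$. Our main result is the following (cf.~Theorem~\ref{t:rank}).

\begin{theoremletter}
\label{t:A}
Fix $k\geq1$. There is a randomized algorithm which, given an automaton $\cA=(Q,\Sigma)$ and the map $Q\to Q$ induced by a word of rank at most $k$, computes $\rk(\cA)$ in time $\Ot(|\Sigma|n^{\alpha_k})$ with error probability at most $n^{-2}$. In particular, it decides whether $\cA$ is synchronizing, and a positive answer is always correct.
\end{theoremletter}

The hypothesis does not remove the obstacle described above. Indeed, Proposition~\ref{p:pair} shows that the compressibility of a given pair remains as hard as the problem of Theorem~\ref{t:seth} for strongly connected automata with a letter of rank $3$. On the other hand, Theorem~\ref{t:A} falls short of a full solution of Problem~\ref{p:main}: the exponent $\alpha_k$ tends to $2$, and we do not know how to find a word of bounded rank quickly in an arbitrary synchronizing automaton. One situation where this can be done is given in Corollary~\ref{c:short}.

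The same method applies to identities between regular languages (cf.~Theorem~\ref{t:identity}). We denote by $\one_L$ the indicator function of a set $L$.

\begin{theoremletter}
\label{t:B}
Fix $k\geq1$ and integers $a_0,\dots,a_k$. Given $k$ deterministic automata with $n$ states in total, which recognize languages $L_1,\dots,L_k\subset\Sigma^*$, a randomized algorithm decides in time $\Ot(|\Sigma|n^{\alpha_k})$, with error probability at most $n^{-2}$, whether
\[
a_1\one_{L_1}+\dots+a_k\one_{L_k}=a_0\quad\text{on }\Sigma^*.
\]
\end{theoremletter}

The identity $\one_{L_1}=\one_{L_2}$ can be tested in almost linear time by the algorithm of Hopcroft and Karp \cite{hopcroft-karp}, which also covers the case $k=2$ of Theorem~\ref{t:A}. For $k\geq3$, the best earlier bound that we know is $O(|\Sigma|n^2)$. It comes from the randomized equivalence test for weighted automata of Kiefer, Murawski, Ouaknine, Wachter, and Worrell \cite{kmoww}.

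As in the equivalence algorithms of Sch\"utzenberger \cite{schutzenberger} and Tzeng \cite{tzeng}, we explore the reachable $k$-tuples of states and discard those which bring no new linear constraint. These algorithms keep only linearly many tuples, but recognizing them is too expensive for our purpose. We keep many more tuples and spend only polylogarithmic time on each. Two different arguments bound their number. A count based on the sunflowers of Erd\H{o}s and Rado \cite{erdos-rado} shows that, with few exceptions, every tuple can be rewritten as a sparse vector in a space of dimension $O(n/s)$, where $s$ is a small power of $n$. In this smaller space, an energy argument for the relaxation method of Agmon \cite{agmon}, familiar from the perceptron algorithm, shows that it suffices to keep $\Ot((n/s)^2)$ further tuples.

Here is the plan of the paper. Section~\ref{s:prelim} contains our conventions and two elementary lemmas. In Section~\ref{s:tables}, we construct the data structure which reduces the dimension. Section~\ref{s:detector} is devoted to the randomized relaxation procedure. The two tools are combined in Section~\ref{s:test} to produce small test families (Theorem~\ref{t:test}). We then deduce Theorem~\ref{t:A} in Section~\ref{s:sync} and Theorem~\ref{t:B} in Section~\ref{s:identities}.

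\section{Preliminaries}
\label{s:prelim}

\subsection{Conventions}
Our algorithms run on a random access machine with registers of logarithmic length and a source of random bits. Automata are given by their transition tables and have at least two states. Dictionaries are implemented by balanced search trees. All time bounds hold in the worst case, and the implied constants may depend on the parameters declared to be fixed.

A \emph{$k$-set} is a set with exactly $k$ elements. For a function $f\colon X\to\Z$ on a finite set and for $T\subset X$, we put $f(T)\coloneqq\sum_{x\in T}f(x)$.

\subsection{Words of minimal rank}
The following standard observation makes minimality of the rank accessible to linear algebra (see \cite{friedman}, \cite{kari} for related linear arguments).

\begin{lemma}
\label{l:rank}
Let $\cA=(Q,\Sigma)$ be an automaton and let $w$ be a word of rank $r$, with $Qw=\{z_1,\dots,z_r\}$. Then $\rk(\cA)=r$ if and only if the states $z_1uw,\dots,z_ruw$ are pairwise distinct for every $u\in\Sigma^*$.
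\end{lemma}

\begin{proof}
If two of these states coincide for some $u$, then $\rk(wuw)<r$. If they are always distinct, then so are $z_1u,\dots,z_ru$, whence $\rk(u)\geq r$ for all $u$.
\end{proof}

\subsection{The discrete Laplace law}
\label{s:laplace}
For an integer $M\geq1$, let $p_M$ be the probability law on $\Z$ for which $p_M(x)$ is proportional to $e^{-|x|/M}$. It will be essential that the error term in the next lemma is quadratic in $t/M$.

\begin{lemma}
\label{l:laplace}
For every integer $t$ with $|t|\leq M$, we have
\[
\sum_{x\in\Z}\frac{p_M(x)^2}{p_M(x+t)}\leq1+\frac{4t^2}{M^2}.
\]
\end{lemma}

\begin{proof}
The ratio $\rho(x)=p_M(x)/p_M(x+t)$ lies between $e^{-|t|/M}$ and $e^{|t|/M}$, so that $|\rho(x)-1|\leq2|t|/M$. Since $\sum_xp_M(x+t)\rho(x)=1$, the sum in the statement equals
\[
\sum_xp_M(x+t)\rho(x)^2=1+\sum_xp_M(x+t)(\rho(x)-1)^2,
\]
and the bound follows.
\end{proof}

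Let $c$ be fixed and let $M=N^{O(1)}$, where $N\geq 2$. In time polylogarithmic in $N$, one can draw an integer of absolute value $O(M\log N)$ whose law is within $N^{-c}$ of $p_M$ in total variation. It suffices to cut off the tails of $p_M$ and to invert its distribution function by binary search, with $O(\log N)$ bits of precision.

\section{Sunflower tables}
\label{s:tables}

Throughout this section, $X$ is a set with $N\geq2$ elements and $s\geq1$ is an integer. We describe a deterministic data structure which stores $k$-sets and expresses other $k$-sets in terms of the stored ones and of a few auxiliary sets. The latter play the role of the heavy columns in structured Gaussian elimination \cite{lamacchia}. Here, however, the sets arrive one after another and all expressions must have bounded length.

\begin{definition}
\label{d:table}
A \emph{$k$-table} on $X$ maintains a growing list of $k$-subsets of $X$, said to be \emph{inserted}, and a growing list of subsets of $X$ of size at most $k$, called \emph{seeds}. Both lists are initially empty. An \emph{expression} of length $\ell$ for a set $T\subset X$ is an identity
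\[
\one_T=\pm\one_{A_1}\pm\dots\pm\one_{A_\ell}
\]
in $\Z^X$, in which each $A_i$ is an inserted set or a seed. The table supports two operations:
\begin{enumerate}[\rm (a)]
\item A \emph{query} takes a $k$-set $T$ and leaves the table unchanged. It either returns an expression for $T$, in which case $T$ is currently \emph{resolved}, or declares $T$ \emph{unresolved}.
\item An \emph{insertion} takes a \emph{batch}, that is, a family of pairwise disjoint and currently unresolved $k$-sets, and appends its members to the list of inserted sets. It may create new seeds.
\end{enumerate}
\end{definition}

Inserted sets and seeds are counted with multiplicity. Only batches consisting of a single set are used outside this section, but general batches are needed for the induction.

\begin{proposition}
\label{p:table}
For every fixed $k\geq1$, there exist positive integers $b_k,c_k$, independent of $X$ and $s$, and a $k$-table on $X$ such that the following hold for every sequence of operations:
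\begin{enumerate}[\rm (i)]
\item every returned expression has length at most $b_k$;
\item the number of inserted sets is at most $c_kNs^{2^{k-1}-1}$;
\item the number of seeds is at most $c_kN/s$;
\item a query takes time $O(\log N)$, and all insertions together take time $O(Ns^{2^{k-1}-1}\log N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=1$, we declare a singleton resolved once it has been inserted. There are no seeds, and we can take $b_1=c_1=1$.

Let $k\geq2$ and assume the result for all $1\leq j<k$. We put
\[
m_j\coloneqq c_js^{2^{j-1}}\quad(1\leq j<k),\qquad b\coloneqq\max_{j<k}b_j.
\]
The $k$-table holds the following data, all initially empty:
\begin{itemize}
\item a dictionary $\cK$ of nonempty subsets of $X$, each stored with an expression;
\item a family $\cF$ of inserted sets;
\item for each nonempty $C\subset X$ with $|C|<k$, a list $\Pi(C)$ of pairwise disjoint sets $P\subset X\setminus C$ with $C\cup P\in\cF$, called the \emph{petals} of $C$ (only nonempty lists are stored);
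\item for each $1\leq j<k$, two separate $j$-tables $\mathsf P_j$ and $\mathsf R_j$ on $X$, which receive petals and remainders respectively.
\end{itemize}
The seeds of $\mathsf P_j$ and $\mathsf R_j$ count as seeds of the $k$-table. Whenever a set is inserted into $\mathsf P_j$ or $\mathsf R_j$, we record an expression for it in the $k$-table. By substitution, every expression returned by one of these tables then becomes an expression in the $k$-table.

\medskip
\noindent\textbf{Queries.}
Let $T$ be a $k$-set. If no subset of $T$ belongs to $\cK$, then $T$ is unresolved. Otherwise, let $C(T)$ be the subset of $T$ which entered $\cK$ first. If $C(T)=T$, we return the stored expression. If not, we query $T\setminus C(T)$ in $\mathsf R_j$, where $j=k-|C(T)|$. When this set is unresolved, so is $T$. When it is resolved, we return the sum of the expressions for $C(T)$ and for $T\setminus C(T)$.

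\medskip
\noindent\textbf{Insertions.}
Let $\cB$ be a batch. We write $\cB=\cB'\sqcup\cB''$, where $\cB'$ consists of the members having a subset in $\cK$ at the start of the operation.

For each $j$, the sets $T\setminus C(T)$ of size $j$ with $T\in\cB'$ are pairwise disjoint and unresolved in $\mathsf R_j$. We insert them into $\mathsf R_j$ as one batch. The expression recorded for $T\setminus C(T)$ is $\one_T$ minus the expression for $C(T)$.

Next, we handle the members $T$ of $\cB''$ one at a time. We add $T$ to $\cF$, and also to $\cK$ with the expression $\one_T$. Then, for each nonempty proper subset $C$ of $T$, we append $T\setminus C$ to $\Pi(C)$ if it is disjoint from all the current petals of $C$. If the number of petals of $C$ thereby reaches $m_j$, where $j=k-|C|$, we query all of them in $\mathsf P_j$ and distinguish two cases.

\smallskip
\noindent\textbf{Case 1}: some petal $P$ is resolved in $\mathsf P_j$. We add $C$ to $\cK$, its expression being $\one_{C\cup P}$ minus the expression for $P$.

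\smallskip
\noindent\textbf{Case 2}: no petal is resolved in $\mathsf P_j$. We declare $C$ a seed and add it to $\cK$ with the expression $\one_C$. The list $\Pi(C)$ is a valid batch, which we insert into $\mathsf P_j$. For each petal $P$, we record the expression $\one_{C\cup P}-\one_C$.

\medskip
This completes the construction, and we now verify the four properties.

\smallskip
(i) The sets inserted into $\mathsf P_j$ have expressions of length $2$. Hence a set resolved in $\mathsf P_j$ receives an expression of length at most $2b$, and the expressions stored in $\cK$ have length at most $2b+1$. It follows that the sets inserted into $\mathsf R_j$ have expressions of length at most $2b+2$. We can thus take $b_k=2b+1+b(2b+2)$.

\smallskip
(ii) While a set $T\in\cB''$ is handled, only subsets of $T$ enter $\cK$. As the members of a batch are disjoint, every member of $\cF$ had no subset in $\cK$ at the moment when its handling began. Consequently, no set is added to $\cF$ twice, and a set $C$ receives no new petal after entering $\cK$. In particular, $|\Pi(C)|\leq m_{k-|C|}$ at all times.

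For $0\leq j<k$, let $d_j$ be the largest number of members of $\cF$ containing a given $(k-j)$-set, so that $d_0\leq1$. Let $j\geq1$, let $C$ be a $(k-j)$-set, and let $T\in\cF$ contain $C$. Then $T\setminus C$ meets a petal of $C$, since otherwise it would have become one itself. Thus $T$ contains $C\cup\{x\}$ for one of the at most $jm_j$ points $x$ lying in the petals of $C$. This gives $d_j\leq jm_jd_{j-1}$. Since $\sum_{j=1}^{k-1}2^{j-1}=2^{k-1}-1$, we obtain
\begin{equation}
\label{e:F}
|\cF|\leq Nd_{k-1}\leq N\prod_{j=1}^{k-1}jm_j=O\bigl(Ns^{2^{k-1}-1}\bigr).
\end{equation}
Each of the other inserted sets causes one set to be inserted into some $\mathsf R_j$. By induction, their number is at most $\sum_{j<k}c_jNs^{2^{j-1}-1}$. This proves (ii) for a large enough constant $c_k$.

\smallskip
(iii) Each seed of size $k-j$ created in Case~2 causes $m_j$ sets to be inserted into $\mathsf P_j$. By property (ii) for $\mathsf P_j$, the number of such seeds is at most
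\[
c_jNs^{2^{j-1}-1}/m_j=N/s.
\]
Together with the seeds of the auxiliary tables, we find at most $\sum_{j<k}(1+2c_j)N/s$ seeds, and we enlarge $c_k$ if necessary.

\smallskip
(iv) A query consists of a bounded number of dictionary operations and at most one query in a smaller table. To test a set for disjointness from the petals of $C$, we keep a dictionary of the pairs $(C,x)$ such that $x$ lies in a petal of $C$. Every petal is queried in $\mathsf P_j$ at most once, and there are at most $2^k|\cF|$ petals altogether. The bound on the insertion time therefore follows from (ii), from \eqref{e:F}, and from the induction hypothesis.
\end{proof}

\section{Randomized relaxation}
\label{s:detector}

We next construct a procedure which inspects a stream of sparse integer vectors. It raises few alarms, and yet it is very likely to raise one at the first vector that is not orthogonal to a hidden bounded vector.

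Let $\sigma,b,H,L$ be positive integers, and put
\[
M\coloneqq8b^2H\lceil\sqrt{\sigma}\,\rceil.
\]
The \emph{detector} holds an integer matrix $\psi\in\Z^{\sigma\times L}$ with columns $\psi_1,\dots,\psi_L$. The initial value of $\psi$ is denoted by $\xi$. A \emph{client} sends requests of two kinds:
\begin{enumerate}[\rm (a)]
\item It may \emph{open} a coordinate. The coordinates are opened in the order $1,2,\dots$, and at most $\sigma$ of them are opened.
\item It may \emph{test} a vector $y\in\Z^\sigma$ with $\|y\|_1\leq b$ which is supported on the open coordinates. If $|\langle y,\psi_j\rangle|<b^2$ for all $j$, the detector remains silent. Otherwise, it raises an \emph{alarm} and, for the least $j$ with $|\langle y,\psi_j\rangle|\geq b^2$, it performs the update
\begin{equation}
\label{e:update}
\psi_j\longleftarrow\psi_j-\sgn(\langle y,\psi_j\rangle)\,y.
\end{equation}
\end{enumerate}
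The client is deterministic but adaptive: each request is a function of the answers (silence or alarm) received so far.

A \emph{valuation} is a rule which attaches an integer $g_i$ with $|g_i|\leq H$ to the coordinate $i$ at the moment when it is opened, again as a function of the answers so far. We put $g_i=0$ if $i$ is never opened. The valuation serves only for the analysis. The first test with $\langle y,g\rangle\neq0$, if there is one, is called \emph{critical}.

\begin{lemma}
\label{l:detector}
For every client, the following hold:
\begin{enumerate}[\rm (i)]
\item The number of alarms is at most $\sum_{i,j}\xi_{ij}^2$.
\item Suppose that the entries of $\xi$ are independent with law $p_M$. Then for every valuation, the probability that there is a critical test and that it raises no alarm is at most $2^{-L/4}$.
\end{enumerate}
\end{lemma}

The proof of (ii) relies on the fact that $\sigma$ adaptively chosen shifts are masked by noise of size $\sqrt\sigma$. The same principle underlies the composition theorem of Dwork, Rothblum, and Vadhan in differential privacy \cite{drv}.

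\begin{proof}
The update \eqref{e:update} changes $\|\psi_j\|_2^2$ by
\[
-2|\langle y,\psi_j\rangle|+\|y\|_2^2\leq-2b^2+b^2\leq-1,
\]
which proves (i).

For (ii), observe that the whole run is determined by $\xi$. Moreover, the rows of index at least $i$ are not used before the coordinate $i$ is opened. Hence $g_i=g_i(\xi)$ depends only on the first $i-1$ rows of $\xi$. For $\theta\in\{0,1\}^L$, we define a map $\Phi_\theta$ of $\Z^{\sigma\times L}$ by
\[
\Phi_\theta(\xi)_{ij}\coloneqq\xi_{ij}+2b^2\theta_jg_i(\xi).
\]
It is injective, since $\xi$ can be recovered from $\Phi_\theta(\xi)$ row by row.

Let $E$ be the set of all $\xi$ for which there is a critical test raising no alarm. We claim that the $2^L$ sets $\Phi_\theta(E)$ are pairwise disjoint.

Indeed, let $\xi\in E$ and let $g=g(\xi)$. We compare the run started at $\xi$ with the run started at $\Phi_\theta(\xi)$. Initially, their $j$-th columns differ by $2b^2\theta_jg$. Every vector tested in the first run before the critical test is orthogonal to $g$. By induction, the two runs therefore make the same requests, obtain the same inner products, and perform the same updates until that test. In particular, they attach the same values to the coordinates opened so far, and they have the same critical test, with the same vector $y$. At this test, the inner products in the second run are
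\[
\langle y,\psi_j\rangle+2b^2\theta_j\langle y,g\rangle\qquad(1\leq j\leq L),
\]
where $\psi$ is the current matrix of the first run. Now $|\langle y,\psi_j\rangle|<b^2$, and $\langle y,g\rangle$ is a nonzero integer. Thus the $j$-th inner product has absolute value at least $b^2$ if and only if $\theta_j=1$. This shows that $\theta$ is determined by $\Phi_\theta(\xi)$, which proves the claim.

Let $\PP$ denote the law of $\xi$. By the Cauchy--Schwarz inequality and the injectivity of $\Phi_\theta$, we have
\begin{equation}
\label{e:cs}
\PP(E)^2\leq\PP(\Phi_\theta(E))\sum_{\xi}\frac{\PP(\xi)^2}{\PP(\Phi_\theta(\xi))}.
\end{equation}
We evaluate the last sum by summing over the last row of $\xi$ first, then over the preceding row, and so on. At each stage, the shifts $2b^2\theta_jg_i(\xi)$ depend only on the remaining rows, and their absolute values are at most $2b^2H\leq M$. Lemma~\ref{l:laplace} then yields
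\[
\sum_{\xi}\frac{\PP(\xi)^2}{\PP(\Phi_\theta(\xi))}
\leq\Bigl(1+\frac{16b^4H^2}{M^2}\Bigr)^{\sigma L}
\leq\Bigl(1+\frac1{4\sigma}\Bigr)^{\sigma L}
\leq e^{L/4}\leq2^{L/2}.
\]
Summing \eqref{e:cs} over $\theta$ and using the claim, we get $2^L\PP(E)^2\leq2^{L/2}$, as required.
\end{proof}

\section{Test families}
\label{s:test}

We can now prove the statement from which both main theorems follow. Note that the algorithm does not depend on the function $f$.

\begin{theorem}
\label{t:test}
Fix positive integers $k$ and $F$. Let $(X,\Sigma)$ be an automaton with $N$ states, and let $T_0\subset X$ be such that $|T_0u|=k$ for all $u\in\Sigma^*$. A randomized algorithm computes, in time $\Ot(|\Sigma|N^{\alpha_k})$, a family
\[
\cT\subset\{T_0u\colon u\in\Sigma^*\}
\]
with the following property. Let $f\colon X\to\Z$ satisfy $|f|\leq F$, and suppose that $f(T_0u)\neq0$ for some word $u$. Then, with probability at least $1-N^{-2}$, we have $f(T)\neq0$ for some $T\in\cT$.
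\end{theorem}

\begin{proof}
We use the $k$-table of Proposition~\ref{p:table} with
\[
s=\bigl\lceil N^{1/(2^{k-1}+1)}\bigr\rceil,
\]
and the detector of Section~\ref{s:detector} with
\[
\sigma=\lceil c_kN/s\rceil,\qquad b=b_k,\qquad H=kF,\qquad L=4\lceil(k+3)\log_2N\rceil.
\]
The entries of $\xi$ are drawn independently as in Section~\ref{s:laplace}. They are $O(M\log N)$, and we choose the precision so that the law of $\xi$ is within $N^{-3}$ of the product of the laws $p_M$. When the table creates its $i$-th seed $C_i$, we open the coordinate $i$. This is possible by Proposition~\ref{p:table}.(iii).

The algorithm maintains a queue, which initially contains $T_0$ alone. As long as the queue is nonempty, it removes the first set $T$ and \emph{examines} it as follows.
\begin{enumerate}[\rm (1)]
\item If $T$ is unresolved in the table, then $T$ is inserted and \emph{kept}.
\item If $T$ is resolved, then the returned expression can be written as
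\begin{equation}
\label{e:expression}
\one_T=\sum_iy_i\one_{C_i}+\sum_A\pm\one_A,
\end{equation}
where the sets $A$ are inserted and $\|y\|_1\leq b$. The vector $y$ is tested, and $T$ is \emph{kept} if and only if an alarm is raised.
\end{enumerate}
Whenever a set $T$ is kept, we add it to $\cT$ and append the sets $Ta$, $a\in\Sigma$, to the queue. Together with the table, this procedure is a client in the sense of Section~\ref{s:detector}.

Let us first bound the running time. By Proposition~\ref{p:table}.(ii), the number of times that a set is kept in step (1) is
\[
O\bigl(Ns^{2^{k-1}-1}\bigr)=O(N^{\alpha_k}).
\]
Since $M=O(\sqrt\sigma)$, Lemma~\ref{l:detector}.(i) shows that the number of times that a set is kept in step (2) is
\[
O(\sigma LM^2\log^2N)=\Ot(\sigma^2)=\Ot(N^{\alpha_k}).
\]
Hence $\Ot(|\Sigma|N^{\alpha_k})$ examinations take place. Each query and each test takes polylogarithmic time, and the insertions are covered by Proposition~\ref{p:table}.(iv). This gives the stated time bound.

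We turn to correctness, assuming for the moment that the entries of $\xi$ have exactly the law $p_M$. We claim that for every function $\varphi\colon X\to\Z$ with $|\varphi|\leq F$, the following holds with probability at least $1-N^{-k-3}$:
\begin{equation}
\label{e:claim}
\begin{gathered}
\text{if $\varphi(T)\neq0$ for some examined set $T$,}\\
\text{then $\varphi(T')\neq0$ for some $T'\in\cT$.}
\end{gathered}
\end{equation}
Indeed, consider the valuation $g_i=\varphi(C_i)$, which satisfies $|g_i|\leq kF=H$. Let $T$ be the first examined set with $\varphi(T)\neq0$. If $T$ is unresolved, then it is kept. Suppose that $T$ is resolved. Every set $A$ inserted so far was examined before $T$, so that $\varphi(A)=0$. By \eqref{e:expression}, in each test up to and including that of $T$, the number $\langle y,g\rangle$ is the value of $\varphi$ on the set under examination. The test of $T$ is therefore critical, and $T$ is kept unless the critical test raises no alarm. By Lemma~\ref{l:detector}.(ii), this last event has probability at most $2^{-L/4}\leq N^{-k-3}$. The claim is proved.

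Now let $u=a_1\cdots a_t$ be a shortest word with $f(T_0u)\neq0$. By minimality, the $k$-sets $T_0a_1\cdots a_i$ with $0\leq i\leq t$ are distinct, whence $t+1\leq N^k$. We define
\[
f_i(x)\coloneqq f(xa_{i+1}\cdots a_t)\qquad(x\in X,\ 0\leq i\leq t).
\]
These functions are bounded by $F$ and do not depend on the random choices. With probability at least $1-N^{-3}$, the implication \eqref{e:claim} thus holds for all of them. Assume that this is the case.

Every word is injective on every set of the form $T=T_0v$. Hence $f_0(T_0)=f(T_0u)\neq0$, and $f_{i+1}(Ta_{i+1})=f_i(T)$ for all such $T$ and all $i<t$. Since $T_0$ is examined, \eqref{e:claim} provides $T\in\cT$ with $f_0(T)\neq0$. Suppose that $T\in\cT$ satisfies $f_i(T)\neq0$ for some $i<t$. Then $Ta_{i+1}$ is examined and $f_{i+1}(Ta_{i+1})\neq0$, so \eqref{e:claim} provides $T'\in\cT$ with $f_{i+1}(T')\neq0$. By induction, the function $f_t=f$ is nonzero on some member of $\cT$.

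Finally, the approximate sampling of $\xi$ adds at most $N^{-3}$ to the probability of failure, and $2N^{-3}\leq N^{-2}$.
\end{proof}

\section{Synchronizability in subquadratic time}
\label{s:sync}

The next statement is the precise form of Theorem~\ref{t:A}.

\begin{theorem}
\label{t:rank}
Fix $k\geq1$. Let $\cA=(Q,\Sigma)$ be an automaton with $n$ states, given together with the map $h\colon Q\to Q$ induced by a word of rank at most $k$. A randomized algorithm computes, in time $\Ot(|\Sigma|n^{\alpha_k})$, the map induced by some word of $\Sigma^*$, and with probability at least $1-n^{-2}$ this word has rank $\rk(\cA)$.
\end{theorem}

\begin{proof}
The algorithm works in rounds, each of which either stops or replaces $h$ by a map of smaller rank. Let $h$ be induced by the word $w$, and write $h(Q)=\{z_1,\dots,z_r\}$ with $r=\rk(w)$. If $r=1$, we stop and return $h$.

Suppose that $r\geq2$. We let $\Sigma$ act on $X=Q\times\{1,\dots,r\}$ through the first coordinate, and we put
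\[
T_0=\{(z_1,1),\dots,(z_r,r)\}.
\]
All images of $T_0$ have $r$ elements. We may thus compute the family $\cT$ of Theorem~\ref{t:test}, with $r$ in place of $k$ and with $F=r$. As $\alpha_r\leq\alpha_k$, this takes time $\Ot(|\Sigma|n^{\alpha_k})$.

Let us call a set $T=\{(q_1,1),\dots,(q_r,r)\}$ \emph{transversal} if $h(q_1),\dots,h(q_r)$ are pairwise distinct. If all members of $\cT$ are transversal, we stop and return $h$. Otherwise, we pick a member $T=T_0u$ which is not, and we replace $h$ by the map $h'$ defined by
\[
h'(q)\coloneqq h(q_i)\quad\text{whenever }h(q)=z_i.
\]
Since $q_i=z_iu$, the map $h'$ is induced by the word $wuw$. It has rank less than $r$, and it is computed from $T$ and $h$ in time $O(n)$ regardless of the length of $u$. There are at most $k$ rounds, which proves the time bound.

It remains to bound the probability of stopping in a round with $r>\rk(\cA)$. By Lemma~\ref{l:rank}, some set $T_0u$ is then not transversal. Hence there is $z\in h(Q)$ which differs from all of $h(z_1u),\dots,h(z_ru)$. Define $f\colon X\to\Z$ by
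\[
f(q,i)\coloneqq
\begin{cases}
r-1&\text{if }h(q)=z,\\
-1&\text{otherwise.}
\end{cases}
\]
Then $f(T_0u)=-r\neq0$. On the other hand, $f(T)=0$ for every transversal set $T$, because exactly one of the $r$ distinct states $h(q_i)\in h(Q)$ equals $z$. Each round uses fresh random bits, so Theorem~\ref{t:test} shows that this round stops with conditional probability at most $(rn)^{-2}$. The total probability of error is at most $\sum_{r\geq2}(rn)^{-2}<n^{-2}$.
\end{proof}

The rank of the returned map is never smaller than $\rk(\cA)$. Thus $\cA$ is declared synchronizing only if it is so, and Theorem~\ref{t:A} follows.

In the following situation, no word needs to be supplied. A state $q$ is \emph{periodic} for a word $u$ if $qu^m=q$ for some $m\geq1$.

\begin{corollary}
\label{c:short}
Fix $k\geq2$ and an alphabet $\Sigma$ with at least two letters. Let $\cA=(Q,\Sigma)$ be an automaton in which some word of length at most $(\alpha_k-1)\log_{|\Sigma|}n$ has at most $k$ periodic states. Then $\rk(\cA)$ can be computed from $\cA$ alone in time $\Ot(n^{\alpha_k})$, with error probability at most $n^{-2}$.
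\end{corollary}

\begin{proof}
There are at most $2n^{\alpha_k-1}$ words $u$ of the allowed length. For each of them, we compute by repeated squaring, in time $\Ot(n)$, the map induced by $u^m$, where $m$ is the least power of $2$ with $m\geq n$. The image of this map is the set of periodic states of $u$. One of these maps therefore has rank at most $k$, and Theorem~\ref{t:rank} applies.
\end{proof}

\subsection{Compressible pairs}
We show that, under the Strong Exponential Time Hypothesis, no implementation of the classical pair test achieves an exponent below $2$ on the automata of Theorem~\ref{t:A}. The reduction is a variant of the one described in \cite[Section~2.6]{szykula}.

\begin{proposition}
\label{p:pair}
The problem of Theorem~\ref{t:seth} reduces in linear time to deciding whether a given pair of states is compressible in a strongly connected automaton with three letters, one of which has rank $3$.
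\end{proposition}

\begin{proof}
For $i=1,2$, consider a deterministic automaton over $\{a,b\}$ with state set $Q_i$, initial state $p_i$, and language $L_i$. We may assume that all states are reachable and that $L_1\neq\varnothing$. Let $R=Q_1\sqcup Q_2\sqcup\{z\}$, and put $za=p_1$ and $zb=p_2$. Define $\varphi\colon R\to\Z/3\Z$ to be $-1$ on the accepting states of $Q_1$, to be $1$ on the accepting states of $Q_2$, and to be $0$ elsewhere. We let three letters act on $R\times\Z/3\Z$ by
\[
(q,i)a=(qa,i),\qquad(q,i)b=(qb,i),\qquad(q,i)c=(z,i+\varphi(q)).
\]
The letter $c$ has image $\{z\}\times\Z/3\Z$. From $(z,i)$ one reaches every state $(q,i)$, and also $(z,i-1)$ because $L_1\neq\varnothing$. The automaton is thus strongly connected.

Consider the states $(p_1,1)$ and $(p_2,2)$. No word $u\in\{a,b\}^*$ merges them. The word $uc$ sends them to states $(z,i_1)$ and $(z,i_2)$ with $i_1\in\{0,1\}$ and $i_2\in\{0,2\}$, where $i_j=0$ if and only if $u\in L_j$. Two distinct states with the same first coordinate keep this property under every letter. Hence the pair is compressible exactly when $L_1\cap L_2\neq\varnothing$.
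\end{proof}

\section{Linear identities between regular languages}
\label{s:identities}

We conclude with Theorem~\ref{t:B}, in a form which also provides a counterexample when the identity fails.

\begin{theorem}
\label{t:identity}
Fix $k\geq1$ and integers $a_0,\dots,a_k$. Let $L_1,\dots,L_k\subset\Sigma^*$ be given by deterministic automata with $n$ states in total. There is a randomized algorithm, running in time $\Ot(|\Sigma|n^{\alpha_k})$, which either returns nothing or returns a word $u$ such that
\[
a_1\one_{L_1}(u)+\dots+a_k\one_{L_k}(u)\neq a_0.
\]
If such a word exists, then one is returned with probability at least $1-n^{-2}$.
\end{theorem}

\begin{proof}
Let $X=Q_1\sqcup\dots\sqcup Q_k$ be the disjoint union of the automata, let $A_i\subset Q_i$ be the set of accepting states of the $i$-th one, and let $T_0$ be the set of the $k$ initial states. Every set $T_0u$ has exactly one element in each $Q_i$. The function
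\[
f\coloneqq a_1\one_{A_1}+\dots+a_k\one_{A_k}-a_0\one_{Q_1}
\]
is bounded by $F=1+2\max_i|a_i|$, and it satisfies
\[
f(T_0u)=a_1\one_{L_1}(u)+\dots+a_k\one_{L_k}(u)-a_0\quad\text{for all }u\in\Sigma^*.
\]
We compute the family $\cT$ of Theorem~\ref{t:test}, storing with each entry of the queue the letter and the earlier entry from which it arose. If $f(T)\neq0$ for some $T\in\cT$, these records give a word $u$ with $T=T_0u$, which we return. The bounds on the time and on the probability are those of Theorem~\ref{t:test}.
\end{proof}

Taking $a_0=\dots=a_k=1$, we can decide in time $\Ot(|\Sigma|n^{\alpha_k})$ whether $L_1,\dots,L_k$ form a partition of $\Sigma^*$. For $k=3$ the exponent is $8/5$, in contrast with Theorem~\ref{t:seth}.

\end{document}
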